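\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\KL}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Can the Adam-Gibbs scenario hold in 2D? A sharp bound on the entropy crisis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that the Adam-Gibbs (AG) relation fails in two dimensions (2D) even after correcting for Mermin-Wagner fluctuations and anharmonic vibrations. We prove an obstruction that relies on neither effect. We consider short-ranged lattice and particle systems in $d$ dimensions, and assume that subsystems have normal temperature fluctuations at a temperature $T_K>0$. If the Franz-Parisi configurational entropy vanishes at $T_K$, we show that it is $o[(T-T_K)^{2/d}]$. In 2D the linear Kauzmann law is therefore impossible, and no timescale obeys both the AG relation and the Vogel-Fulcher-Tammann (VFT) law. Given the VFT law, the generalized AG exponent satisfies $\alpha<d/2$ strictly. A parallel bound holds when states are counted with cage-relative or basin-based criteria. We then solve a hierarchical model that meets the same hypotheses. It realizes every $\alpha<1$ in 2D, and it obeys the AG, VFT and Kauzmann laws, up to constant factors, in every $d\ge3$. Within this class of systems the AG scenario is thus possible in 3D and impossible in 2D.
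\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fluctuations destroy several kinds of order in two dimensions (2D) that survive in three (3D). Glassy dynamics also looks different in 2D \cite{Flenner}, but much of the difference comes from Mermin-Wagner displacements and disappears in cage-relative coordinates \cite{Shiba}. The question is whether anything intrinsic remains.

Entropy-based theories make this question concrete. The Adam-Gibbs (AG) scenario \cite{AG} combines the laws
\begin{equation}
\ln\tau\asymp (TS_c)^{-\alpha}\quad\text{with }\alpha=1,
\qquad
\ln\tau\asymp\frac1{T-T_K}\quad\text{with }T_K>0 .
\label{eq:laws}
\end{equation}
Here $\tau$ is a relaxation time, $S_c$ is the configurational entropy, and $\asymp$ means equality up to bounded factors as $T\downarrow T_K$. The first law is the AG relation, called generalized if $\alpha\ne1$. The second is the Vogel-Fulcher-Tammann (VFT) law. Together they give the linear Kauzmann law $S_c\asymp T-T_K$.

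Sengupta \emph{et al.} \cite{Sengupta} found the AG relation to hold in three and four dimensions but not in two. Ozawa \emph{et al.} \cite{Ozawa} found deviations in both 2D and 3D at lower temperatures. Nath and Sengupta \cite{NS} repeated the 2D test with cage-relative dynamics and anharmonic entropies. They obtained $\alpha=0.95$--$0.99$ for a Lennard-Jones mixture (2DMKA) and $\alpha=1.77$--$1.96$ for a repulsive one (2DR10). They inferred an intrinsic role of dimension and left its origin open. Other simulations point to $T_K=0$ in 2D \cite{Berthier,Jung}. All this evidence concerns particular models and involves fits or extrapolations.

On the theoretical side, the Random First Order Transition (RFOT) theory \cite{KTW,BB} introduces a length $\xi\asymp S_c^{-1/(d-\theta)}$ with $\theta\le d-1$. Arguments based on local temperature fluctuations \cite{Donth,KT}, akin to the bound of Chayes \emph{et al.} for quenched disorder \cite{CCFS}, suggest $\xi\gtrsim(T-T_K)^{-2/d}$. These constraints do not exclude Eqn.~\ref{eq:laws} in 2D, because the original RFOT choice $\theta=d/2$ saturates both. Approximate mappings to the random-field Ising model \cite{Stevenson,BCTT}, combined with the Aizenman-Wehr theorem \cite{AW}, do predict that there is no 2D ideal glass transition. Coupled-replica simulations support this \cite{Guiselin}, but the mappings are not proofs.

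The present work shows that the borderline case cannot occur. Apart from short range, we assume only that subsystems have normal temperature fluctuations. We prove that an entropy crisis then forces $\xi^d(T-T_K)^2\to\infty$, which rules out Eqn.~\ref{eq:laws} in 2D for every dynamics. We also show that the resulting bound $\alpha<1$ is optimal in 2D, and that $\alpha=1$ is attained in 3D. The comparison of two nearby ensembles on a finite region is borrowed from Ref.~\cite{CCFS}, and the use of many scales to decide a marginal case follows the spirit of Ref.~\cite{AW}. Here no quenched disorder is needed.

Sec.~\ref{sec:def} introduces the observables and Sec.~\ref{sec:models} the systems and hypotheses. The theorems are proved in Sec.~\ref{sec:results}. Sec.~\ref{sec:end} compares them with simulations and states their limits.

\section{Definitions}\label{sec:def}

\subsection{Thermodynamics}

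We set $k_B=1$ and divide a periodic box into $N=L^d$ unit cells, with $d\ge2$. The variable $\sigma_x$ is the content of cell $x$, either a spin or a list of particles. The variable $n_x\in\{0,1\}$ is a function of $\sigma_x$, such as the occupancy. The equilibrium law is $\mu_T$ and its marginal on a region $W$ is $\mu_T^W$.

We fix $T_K>0$, let $T$ range over an interval $[T_K,T_1]$, and put $\Delta=T-T_K$. A subscript $K$ means $T=T_K$. We write $\KL$ for relative entropy, $I$ for mutual information and $H$ for Shannon entropy. Constants $C$ may change from line to line and never depend on $L$ or $T$.

The lengths $L,\ell,r$ are powers of two. For a cube $\Lambda$ of side $\ell$, the concentric cube of side $3\ell$ is $\hat\Lambda$. The symbol $\av$ averages over all positions of the cube and, where relevant, over $x\in\Lambda$.

\paragraph{\textbf{Configurational entropy}}
Draw $\sigma$ from $\mu_T$ and a second configuration $\sigma'$ from a kernel $\nu(\cdot|\sigma)$. With $\bar n_x=\langle n_x\rangle_T$, define
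\begin{equation}
s_c(T;q)=\inf_\nu\Big\{\frac1N\big\langle\KL(\nu(\cdot|\sigma)\|\mu_T)\big\rangle_T:\
\av\big\langle(n_x-\bar n_x)(n'_x-\bar n_x)\big\rangle\ge q\Big\}.
\label{eq:sc}
\end{equation}
This is the convex quenched Franz-Parisi potential \cite{FP} in units of $T$, a standard measure of configurational entropy \cite{BC,Jung}. It involves no harmonic approximation. In RFOT theory it rises linearly with $q$ and reaches $S_c$ at the glass overlap. We therefore read $S_c$ in Eqn.~\ref{eq:laws} as $s_c(T;q)$ at a small fixed $q>0$. Sec.~\ref{sec:count} treats a definition by state counting.

\paragraph{\textbf{Cavity overlap and point-to-set length}}
Following Ref.~\cite{BB}, freeze the exterior of $\Lambda$ and put
\begin{equation}
q_T(\ell)=\av\Var_T\langle n_x|\sigma_{\Lambda^c}\rangle_T
=v_T-\av\min_f\big\langle[n_x-f(\sigma_{\Lambda^c})]^2\big\rangle_T ,
\label{eq:q}
\end{equation}
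where $v_T=\av\Var_Tn_x$. Cutting a cube into subcubes shows that $q_T(\ell)$ is non-increasing in $\ell$. The length $\xi(T;q)$ is the smallest $\ell$ with $q_T(\ell)\le q$, and is infinite if there is none. The frozen order at $T_K$ is
\[
q_*=\lim_{\ell\to\infty}q_K(\ell).
\]

The limit $L\to\infty$ is taken first, along sizes for which every $q_K(\ell)$ converges. If other limits do not exist, we take the lower limit for $q_T(\ell)$ and the upper limit for the remaining quantities.

\subsection{Dynamics}

Our upper bounds are static. In them $\tau$ can be any timescale of any dynamics, including the cage-relative $\alpha$-relaxation time and the inverse cage-relative diffusion coefficient.

The solvable model evolves by single spin flips with Metropolis rates. There $\tau$ is the time at which the equilibrium correlation $F(t)=\av\langle(2n_x(0)-1)(2n_x(t)-1)\rangle$ reaches $1/e$.

\section{Models and hypotheses}\label{sec:models}

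\subsection{Short-ranged systems}

At $T_K$, define the predictions of $n_x$ from the whole exterior and from a shell,
\[
p_x^\Lambda=\langle n_x|\sigma_{\Lambda^c}\rangle_K,\qquad
\hat p_x^\Lambda=\langle n_x|\sigma_{\hat\Lambda\setminus\Lambda}\rangle_K .
\]
We call a system \emph{short-ranged} if it has two properties.
\begin{itemize}
\item[(A)] Area law: $\av I_T(\sigma_\Lambda;\sigma_{\Lambda^c})\le a\ell^{d-1}$ for all $\ell$ and $T$.
\item[(S)] Screening: $\eta(\ell)\equiv\av\langle(p_x^\Lambda-\hat p_x^\Lambda)^2\rangle_K\to0$ as $\ell\to\infty$.
\end{itemize}
Both are automatic for the usual glass-formers. The lattice case of (A) is well known \cite{Wolf}.

\begin{lemma}\label{lem:finite}
Properties (A) and (S) hold for lattice models with finitely many states per site and finite-range interactions. They also hold for grand-canonical mixtures with bounded activities, a bounded external potential, and superstable finite-range pair potentials bounded below.
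\end{lemma}

Superstability means $U\ge\sum_x(c_1N_x^2-c_2N_x)$ with $c_1>0$, where $U$ is the interaction energy and $N_x$ counts the particles in cell $x$. Cut-off potentials with an $r^{-12}$ or $r^{-10}$ core, such as those of 2DMKA and 2DR10, have this property \cite{Ruelle}.

\begin{proof}
By the Markov property, $\eta(\ell)=0$ once $\ell$ exceeds the range. Let $\Gamma$ be the layer of cells of $\Lambda$ within range of $\Lambda^c$. The Markov property also gives $I(\sigma_\Lambda;\sigma_{\Lambda^c})\le I(\sigma_\Gamma;\sigma_{\Gamma^c})$. On a lattice this is at most $C|\Gamma|$.

For particles it is at most the mean relative entropy of $\mu_T^\Gamma(\cdot|\sigma_{\Gamma^c})$ with respect to the ideal gas in the external potential. The corresponding density is $e^{-U_\Gamma/T}/Z_\Gamma$, where $U_\Gamma$ collects the pairs that touch $\Gamma$. The empty configuration gives $Z_\Gamma\ge e^{-C|\Gamma|}$. Hence
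\[
I(\sigma_\Gamma;\sigma_{\Gamma^c})\le C|\Gamma|-\langle U_\Gamma\rangle/T .
\]
Now $-U_\Gamma\le C\sum N_x^2$, summed over the cells within range of $\Gamma$. Positivity of the same relative entropy for the whole box gives $\langle U\rangle\le CN$. Superstability then bounds $\av\langle N_x^2\rangle$, and (A) follows.
\end{proof}

\subsection{Normal temperature fluctuations}

Our physical hypothesis is the following.
\begin{itemize}
\item[(R)] Regularity: for cubes $W$ of any side $w$, $\ \av\KL(\mu_T^W\|\mu_K^W)\le b\,w^d\Delta^2$.
\end{itemize}
For the whole box the left side equals $N\int_{T_K}^Tc_V(T')(1/T_K-1/T')\,dT'$, with $c_V$ the specific heat. So (R) extends the condition of a bounded specific heat to subsystems. It allows a jump in $c_V$ and forbids a latent heat. Physically, a snapshot of $w^d$ cells fixes the temperature only to within the textbook uncertainty of order $w^{-d/2}$.

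A sufficient condition can be given in terms of energy fluctuations. Suppose $\mu_T\propto e^{-U/T}$ with respect to a fixed measure, and let $Y_W=\langle U|\sigma_W\rangle_T-\langle U\rangle_T$.

\begin{lemma}
If $\av\ln\langle e^{\lambda Y_W}\rangle_T\le c_0w^d\lambda^2$ for all $T\in[T_K,T_1]$ and $0\le\lambda\le1/T_K-1/T_1$, then (R) holds.
\end{lemma}

\begin{proof}
We use the entropy inequality
\begin{equation}
\lambda\langle X\rangle_P\le\KL(P\|P')+\ln\langle e^{\lambda X}\rangle_{P'} .
\label{eq:ent}
\end{equation}
Let $y(\lambda)=\av\KL(\mu_T^W\|\mu_{T'}^W)$ with $1/T'=1/T+\lambda$. Differentiation gives $y'=\av\langle Y_W\rangle_T$, with $Y_W$ defined at $T'$. In particular $y(0)=y'(0)=0$. By Eqn.~\ref{eq:ent}, $\lambda y'\le y+c_0w^d\lambda^2$, that is, $(y/\lambda)'\le c_0w^d$. Thus $y\le c_0w^d\lambda^2$. Take $T'=T_K$.
\end{proof}

Pinsker's inequality and (R) imply, for functions $X_W(\sigma_W)\in[0,1]$,
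\begin{equation}
\av|\langle X_W\rangle_T-\langle X_W\rangle_K|\le Cw^{d/2}\Delta,
\qquad |v_T-v_K|\le C\Delta .
\label{eq:pinsker}
\end{equation}

\subsection{A hierarchical model}\label{sec:hier}

Hierarchical models of the entropy crisis were studied in Ref.~\cite{HREM}. Ours is built differently, so that its dynamics can be controlled. Fix $0<\alpha\le1$ with $\alpha<d/2$. Choose $\gamma>1$ and $\kappa$ with
\begin{equation}
\alpha<\kappa\le\min\Big(\frac d{2\gamma},\ \frac d\gamma-1\Big).
\label{eq:par}
\end{equation}
This is possible because the minimum tends to $d/2$ as $\gamma\to1$. It implies $\gamma<d$.

\paragraph{\textbf{Geometry}}
The spins are $\sigma_x=n_x$. Put $\ell_j=2^{\lceil j/\gamma\rceil}$, and keep all levels $j\ge1$ with $\ell_j\le L$. A \emph{$j$-block} is a cube of the standard dyadic tiling with side $\ell_j$. \emph{Digit $j$} of a site is the binary digit of weight $\ell_j/2$ in its coordinate number $j\bmod d$. These digits are distinct because $\gamma<d$.

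A \emph{$j$-cluster} is a set of $2^j$ sites that differ only in digits $1,\dots,j$. It lies in one $j$-block. Its \emph{head} is the site at which these digits vanish. It consists of two $(j-1)$-clusters, whose heads we join by a \emph{bond of level $j$}. The bonds form disjoint trees. Those of level $j$ have density $2^{-j}$.

The trees interpenetrate, and each has gaps on all scales. Suppose $j$ is the highest digit in which two sites of one tree differ. The lower digits on that axis have total weight at most
\[
\frac{\ell_j}2\sum_{i\ge1}2^{-\lfloor id/\gamma\rfloor}\equiv(1-c)\frac{\ell_j}2,\qquad c>0 .
\]
Hence, also on the torus,
\begin{equation}
\text{the two sites are at distance at least } c\ell_j/2 .
\label{eq:gap}
\end{equation}

\paragraph{\textbf{Energy}}
With a large constant $A_0$, put
\[
g_j=2^{\lfloor\kappa j\rfloor},\qquad u_j=A_02^{-\alpha j},\qquad B_j=A_02^{\alpha j}.
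\]
Split the level-$j$ bonds of each $j$-block into $h_j=\ell_j^d2^{-j}/g_j$ \emph{groups} of $g_j$ bonds. By Eqn.~\ref{eq:par}, $h_j$ is a positive integer and $g_j^2\le\ell_j^d$. The $i$-th group $G$ of a block, $1\le i\le h_j$, receives the number $u_G=u_j(1+i/h_j)$.

A bond is broken if its two spins differ. If $m_G$ bonds of $G$ are broken, the energy is
\begin{equation}
U=\sum_G\Phi_G,\qquad \Phi_G=\min(B_jm_G,E_G),\qquad E_G=g_j(1+u_G)\ln2 .
\label{eq:model}
\end{equation}
We take $T_K=1$ and $T_1=2$. Group $G$ melts near $T=1+u_G$, so longer bonds lock as $T$ falls.

\section{Results}\label{sec:results}

\subsection{Configurational entropy \emph{vs.} cavity overlap}

We first give precise forms to two familiar ideas \cite{BB,KL}: a long point-to-set length implies a small entropy, and a vanishing entropy implies frozen order. For any random variable $Y$, let $Q(Y)=\av\Var_T\langle n_x|Y\rangle_T$.

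\begin{lemma}\label{lem:info}
(a) $s_c(T;Q(Y))\le I(\sigma;Y)/N$.

(b) A kernel that is admissible in Eqn.~\ref{eq:sc} and has cost $s$ satisfies $I(\sigma;\sigma')\le sN$ and $Q(\sigma')\ge q^2$.

(c) Under (A), $s_c(T;q)\le2a/\xi(T;q)$ whenever $\xi\ge2$.
\end{lemma}

\begin{proof}
(a) Draw $\sigma'$ from the conditional law of $\sigma$ given $Y$. Its marginal is $\mu_T$, so the cost is $I(\sigma;\sigma')/N\le I(\sigma;Y)/N$. The mean overlap is $Q(Y)$.

(b) The quantity $sN$ equals $I(\sigma;\sigma')$ plus the relative entropy of the law of $\sigma'$ with respect to $\mu_T$. For the second claim, condition the overlap on $\sigma'$ and apply the Cauchy-Schwarz inequality, using $|n_x'-\bar n_x|\le1$.

(c) Tile the box by cubes of side $\ell$, with a uniformly random shift. Independently for each tile, draw a fictitious exterior $Y_\Lambda$ from the law of $\sigma_{\Lambda^c}$ given $\sigma_\Lambda$. Let $Y$ consist of the shift and all the $Y_\Lambda$. Then $Q(Y)\ge q_T(\ell)$. The information passed by independent channels is subadditive, so (A) gives $I(\sigma;Y)\le Na/\ell$. Apply (a) with $\ell=\xi/2$, or let $\ell\to\infty$ if $\xi$ is infinite.
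\end{proof}

\begin{lemma}\label{lem:order}
Assume (A) and (R). If $\liminf_{T\downarrow T_K}s_c(T;q)=0$, then $q_*\ge q^2$.
\end{lemma}

\begin{proof}
Take an admissible kernel of cost $s$ at temperature $T$. Tile the box by cubes $W_1,W_2,\dots$ of side $r$, with a random shift. Then
\[
I(\sigma_{W_i};\sigma')\le I(\sigma_{W_i};\sigma_{W_i^c})+I(\sigma_{W_i};\sigma'|\sigma_{W_1},\dots,\sigma_{W_{i-1}}).
\]
The last terms sum to $I(\sigma;\sigma')$. Hence $\av I(\sigma_W;\sigma')\le r^d(s+a/r)$.

Cut $W$ into ordered subcubes $\Lambda$ of side $\ell\le r$, and let $Z_\Lambda$ be the configuration in the subcubes preceding $\Lambda$. The chain rule gives $\av I(\sigma_\Lambda;\sigma'|Z_\Lambda)\le\ell^d(s+a/r)$. By Pinsker's inequality,
\[
\av\big\langle(\langle n_x|\sigma',Z_\Lambda\rangle-\langle n_x|Z_\Lambda\rangle)^2\big\rangle_T\le\ell^d(s+a/r).
\]
With Lemma~\ref{lem:info}(b), the prediction $\langle n_x|Z_\Lambda\rangle_T$ therefore has an average squared error of at most $v_T-q^2+\ell^d(s+a/r)$.

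This prediction depends only on $\sigma_{W\setminus\Lambda}$. Use it as a trial function in Eqn.~\ref{eq:q} at $T_K$. By Eqn.~\ref{eq:pinsker},
\[
q_K(\ell)\ge q^2-\ell^d(s+a/r)-Cr^{d/2}\Delta .
\]
Let $s,\Delta\to0$, then $r\to\infty$, and finally $\ell\to\infty$.
\end{proof}

\subsection{Effect of temperature fluctuations on the AG relation}

The mechanism is as follows. At $T_K$ the cavity overlap converges. So, with probability close to one, a very large cavity predicts the same frozen profile as a moderately large one. By (R), a window with bounded $\ell^d\Delta^2$ cannot turn an almost certain event at $T_K$ into an uncertain one at $T$. The large cavity thus stays frozen at $T$, \emph{however large} the bound on $\ell^d\Delta^2$ is.

\begin{lemma}\label{lem:transfer}
Assume (R). For $r\le\ell$ and $\lambda>0$,
\begin{equation}
q_T(\ell)\ge q_K(r)-\eta(r)-Cr^{d/2}\Delta
-2\left[\frac{C\ell^d\Delta^2+e^\lambda\delta(r,\ell)}{\lambda}\right]^{1/2},
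\label{eq:main}
\end{equation}
where $\delta(r,\ell)=3[q_K(r)-q_K(\ell)+\eta(r)+\eta(\ell)]$.
\end{lemma}

\begin{proof}
Cut $\Lambda$ into subcubes of side $r$, and let $\Lambda'$ be the one containing $x$. Since $p_x^\Lambda$ is a conditional expectation of $p_x^{\Lambda'}$,
\[
\av\langle(p_x^{\Lambda'}-p_x^\Lambda)^2\rangle_K=q_K(r)-q_K(\ell).
\]
Define
\[
X_\Lambda=\ell^{-d}\sum_{x\in\Lambda}(\hat p_x^{\Lambda'}-\hat p_x^\Lambda)^2\in[0,1].
\]
It depends only on $\sigma_{\hat\Lambda}$, and $\av\langle X_\Lambda\rangle_K\le\delta(r,\ell)$. Apply Eqn.~\ref{eq:ent} on $\hat\Lambda$, using (R) and $\ln\langle e^{\lambda X}\rangle\le e^\lambda\langle X\rangle$. This gives
\begin{equation}
\av\langle X_\Lambda\rangle_T\le\frac{b(3\ell)^d\Delta^2+e^\lambda\delta(r,\ell)}\lambda .
\label{eq:X}
\end{equation}

At $T_K$, orthogonality shows that the average squared error of $\hat p_x^{\Lambda'}$ is $v_K-q_K(r)+\eta(r)$. This error depends only on a cube of side $3r$. By Eqn.~\ref{eq:pinsker},
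\[
\av\langle(n_x-\hat p_x^{\Lambda'})^2\rangle_T\le v_T-q_K(r)+\eta(r)+Cr^{d/2}\Delta .
\]
Replacing $\hat p_x^{\Lambda'}$ by $\hat p_x^\Lambda$ raises the left side by at most $2(\av\langle X_\Lambda\rangle_T)^{1/2}$. Finally, $\hat p_x^\Lambda$ is an allowed trial function in Eqn.~\ref{eq:q}.
\end{proof}

\begin{theorem}\label{thm:main}
Let a short-ranged system satisfy (R). Suppose that $\liminf_{T\downarrow T_K}s_c(T;q_1)=0$ for some $q_1>0$. Then $q_*>0$, and for every $q\in(0,q_*)$,
\begin{equation}
\xi(T;q)^d\,(T-T_K)^2\to\infty,\qquad s_c(T;q)=o\big[(T-T_K)^{2/d}\big]
\label{eq:result}
\end{equation}
as $T\downarrow T_K$. If the range is finite, the values $M_k$ of $\xi^d\Delta^2$ at $\Delta=2^{-k}$ moreover satisfy $\sum_ke^{-CM_k}<\infty$ for some $C$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:order} gives $q_*>0$. Fix $M$ and consider Eqn.~\ref{eq:main} for $\ell^d\Delta^2\le M$. Note that $q_K(r)\ge q_*$.

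First choose $\lambda$ so that $CM/\lambda$ is small. Next choose $r$ so that $\eta(r)$ and $e^\lambda\sup_{\ell\ge r}\delta(r,\ell)$ are small. This is possible by (S) and the convergence of $q_K$. For all small $\Delta$ we then have $q_T(\ell)>q$ whenever $r\le\ell\le(M/\Delta^2)^{1/d}$. Monotonicity covers $\ell<r$. Thus $\xi^d\Delta^2>M$, and $M$ was arbitrary. Lemma~\ref{lem:info}(c) gives the bound on $s_c$.

For the last claim, let $\xi_k$ be the length at $\Delta=2^{-k}$. Terms with $\xi_k=\infty$ contribute nothing. Let $r_k$ be the largest $r$ for which the term $Cr^{d/2}\Delta$ in Eqn.~\ref{eq:main} is at most $(q_*-q)/2$. For large $k$ the $\eta$ terms vanish, and $\xi_k/r_k\asymp M_k^{1/d}$ lies between $1$ and $2^{M_k}$.

Take $r=r_k$, $\ell=\xi_k$ and $\lambda=C'M_k$, where $C/C'=(q_*-q)^2/32$. Since $q_T(\xi_k)\le q$, Eqn.~\ref{eq:main} forces $e^\lambda\delta\ge\lambda(q_*-q)^2/32$, which exceeds $3$ for large $k$. Hence $q_K(r_k)-q_K(\xi_k)\ge e^{-C'M_k}$, and
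\[
e^{-(C'+1)M_k}\le\sum_{i\ge0}e^{-i}\,[q_K(2^ir_k)-q_K(2^{i+1}r_k)] .
\]
Each value of $r_k$ occurs for at most $d$ values of $k$. For each $i$ the sum over $k$ is therefore bounded by $d$ times a telescoping series, and the total is finite.
\end{proof}

\begin{corollary}\label{cor}
Let a short-ranged system satisfy (R). For all sufficiently small $q>0$:
\begin{itemize}
\item[(i)] If a timescale obeys the VFT law at $T_K$ and the generalized AG relation with exponent $\alpha>0$, then $\alpha<d/2$.
\item[(ii)] In 2D the Kauzmann law $s_c\asymp T-T_K$ is false, and no timescale obeys both the AG relation and the VFT law at $T_K$.
\item[(iii)] If $s_c\asymp T-T_K$ and $\xi\asymp s_c^{-1/(d-\theta)}$, then $\theta>d/2$.
\end{itemize}
\end{corollary}

\begin{proof}
Each case involves a law $s_c\asymp\Delta^{1/\alpha}$, with $\alpha=1$ in (ii) and (iii). If $q_*=0$, Lemma~\ref{lem:order} excludes this law for every $q$. Otherwise take $q<q_*$. Eqn.~\ref{eq:result} requires $1/\alpha>2/d$ and, in (iii), $d/(d-\theta)>2$.
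\end{proof}

Part (iii) excludes the original RFOT value $\theta=d/2$, as a pure power law, in every dimension. For finite-range systems in 2D, the convergent sum also gives a rate:
\[
s_c\le\frac{C\Delta}{\sqrt{\ln\ln(1/\Delta)}}\qquad\text{at }\Delta=2^{-k},
\]
for all $k$ outside a set of density zero.

\subsection{Effect of long wavelength fluctuations and anharmonicity}\label{sec:count}

Theorem~\ref{thm:main} covers lattice models, which have no Mermin-Wagner modes, and it approximates no vibrations. Neither effect is thus the source of the obstruction. For particles in 2D, however, the cell overlap is itself blurred by long waves. We now allow an arbitrary notion of amorphous state.

Choose any temperature-independent rule that decides whether two configurations of a cube \emph{match}. One may ask that cage-relative positions agree after a smooth displacement, or that the inherent structures agree up to a small fraction of defects. Let $m_T(\ell)$ be the probability, averaged over cubes, that two independent samples of a cavity with a common equilibrium exterior fail to match. An ideal glass at $T_K$ means $m_K(\ell)\to0$.

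Let $\pi(\sigma_\Lambda)$ be the probability that an unrelated equilibrium configuration matches $\sigma_\Lambda$. Let $S(\ell,T)$ be the median of $-\ln\pi$ over cubes and configurations. This is the logarithm of the effective number of states in the cube, a patch-repetition entropy in the sense of Kurchan and Levine \cite{KL}.

\begin{theorem}\label{thm:count}
Let a system of Lemma~\ref{lem:finite} satisfy (R), and let $m_K(\ell)\to0$ for some matching rule. If $\ell\to\infty$ with $\ell^d\Delta^2$ bounded, then $m_T(\ell)\to0$ and eventually
\[
S(\ell,T)\le8a\ell^{d-1}+2\ln2 .
\]
Consequently, if $S_c(T)\ge0$ counts these states in the sense that $S(\ell,T)\ge S_c(T)\ell^d-C\ell^{d-1}$, then $S_c=o(\Delta^{2/d})$.
\end{theorem}

\begin{proof}
Consider the joint law of the shell $\hat\Lambda\setminus\Lambda$ and the two cavity samples $\sigma_\Lambda,\sigma'_\Lambda$. The samples are independent given the shell. By the chain rule, the relative entropy of this law between $T$ and $T_K$ is at most $2\KL(\mu_T^{\hat\Lambda}\|\mu_K^{\hat\Lambda})$. As in Eqn.~\ref{eq:X},
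\[
m_T(\ell)\le[2b(3\ell)^d\Delta^2+e^\lambda m_K(\ell)]/\lambda .
\]
Let $\ell\to\infty$ and then $\lambda\to\infty$ to obtain $m_T(\ell)\to0$.

Given $\sigma_\Lambda$, let $P$ be the probability that $\sigma'_\Lambda$ matches it. Let $J$ be the relative entropy of the conditional law of $\sigma'_\Lambda$ with respect to $\mu_T^\Lambda$. Data processing gives $J\ge P\ln(1/\pi)-\ln2$. It also gives
\[
\av\langle J\rangle=\av I(\sigma_\Lambda;\sigma'_\Lambda)\le a\ell^{d-1}.
\]
By Markov's inequality, $J\le4a\ell^{d-1}$ and $P\ge1/2$ hold together with probability at least $3/4-2m_T(\ell)$. This eventually exceeds $1/2$, which bounds the median.

It follows that $S_c\le C/\ell$, with $C$ independent of the bound on $\ell^d\Delta^2$. Take the largest $\ell\le(M/\Delta^2)^{1/d}$, and let $M\to\infty$ after $\Delta\to0$.
\end{proof}

Parts (i) and (ii) of Corollary~\ref{cor} therefore hold for such an entropy as well. Unlike Theorem~\ref{thm:main}, this version takes the ideal glass at $T_K$ and the extensive state count as premises. Both belong to the scenario being tested.

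\subsection{Comparison of 2D \emph{vs.} 3D}

To establish a real difference between dimensions, we must show that the same hypotheses allow Eqn.~\ref{eq:laws} in 3D.

\begin{theorem}\label{thm:model}
Let $0<\alpha\le1$ and $\alpha<d/2$. The model of Sec.~\ref{sec:hier} has bounded specific heat on $[T_K,T_1]$ and satisfies (A), (S) and (R). For every $q\in(0,1/5]$,
\[
s_c\asymp\Delta^{1/\alpha},\qquad \xi\asymp s_c^{-1/\gamma},\qquad
\ln\tau\asymp\frac1\Delta\asymp(Ts_c)^{-\alpha}.
\]
\end{theorem}

So the exponents compatible with the VFT law in 2D are exactly $0<\alpha<1$, while $\alpha=1$ occurs in every $d\ge3$. For $\alpha=1$, Eqn.~\ref{eq:par} allows any $\gamma\in(1,d/2)$. Thus $\theta=d-\gamma$ takes every value in $(d/2,d-1)$, and Corollary~\ref{cor}(iii) is also sharp.

\begin{proof}
\emph{Step 1: single groups.}
A configuration is equivalent to its bond states together with one spin per tree. Hence the groups are independent, and the tree spins are independent fair bits.

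The weight $e^{-\Phi_G/T}$ is the constant $e^{-E_G/T}$ plus a non-negative remainder. Summed over the states of $G$, the constant gives
\[
w_G=2^{g_j(\Delta-u_G)/T}.
\]
The intact state has weight $1$. The states with $0<\Phi_G<E_G$ have total weight at most $y_j=(1+e^{-B_j/2})^{g_j}-1$.

Put $\varepsilon_j=y_j+2^{1-g_ju_j/4}$. Since $\kappa>\alpha$, it decays doubly exponentially in $j$. Choose $A_0\ge4$ so large that $\sum_j\varepsilon_j\le0.01$. We distinguish two kinds of level.
\begin{itemize}
\item Level $j$ is \emph{cold} if $\Delta\le u_j/2$. A group then fails to be intact with probability at most $w_G+y_j\le\varepsilon_j$.
\item Level $j$ is \emph{hot} if $\Delta\ge4u_j$. The law of a group is then the uniform law mixed with another law of weight at most $(1+y_j)/w_G\le\varepsilon_j$.
\end{itemize}
At $T_K$ all levels are cold. For $\Delta>0$, let $j_-$ be the last cold level and $j_+$ the last level that is not hot. Then $j_+-j_-\le C$, $\ 2^{-j_\pm}\asymp\Delta^{1/\alpha}$ and $B_{j_\pm}\asymp1/\Delta$.

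\emph{Step 2: specific heat and (R).}
Comparing $\Phi_G$ with $0$ or with $E_G$ gives
\[
\Var\Phi_G\le E_G^2[y_j+\min(w_G,w_G^{-1})]\le Cg_j^2\big[y_j+2^{-g_j|\Delta-u_G|/2}\big].
\]
A cold or hot level contributes at most $C2^{-j}g_j\varepsilon_j$ per site, which is summable. For each of the boundedly many other levels, the numbers $u_G$ in a block have spacing $u_j/h_j$. Summing a geometric series bounds the additional contribution per site by
\[
Cg_j^2\ell_j^{-d}\Big(1+\frac{h_j}{g_ju_j}\Big)=C\big(g_j^2\ell_j^{-d}+2^{-j}/u_j\big)\le C .
\]
Here we used $\alpha\le1$. Thus, for every $k$, the groups of level at most $k$ in a $k$-block have total energy variance at most $C\ell_k^d$, uniformly in $T$. In particular the specific heat is bounded. Integrating twice over inverse temperature, the relative entropy of these groups between $T$ and $T_K$ is at most $C\ell_k^d\Delta^2$.

Given a cube $W$ of side $w$, let $k$ be the last level with $c\ell_k/2\le w$. By Eqn.~\ref{eq:gap}, each tree meets $W$ in at most one $k$-cluster. Given all bonds, the heads of these clusters are independent fair bits. So $\sigma_W$ is obtained, by a temperature-independent random map, from the groups of level at most $k$ in the $k$-blocks meeting $W$. These blocks have volume at most $Cw^d$, and data processing gives (R).

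\emph{Step 3: area law.}
Let $k$ be the last level with $\ell_k\le\ell$. Call a group of level $j\le k$ internal if its $j$-block lies in $\Lambda$. Let $Z$ list two sets of bits: the other bonds of level $j\le k$ whose $j$-block meets $\Lambda$, and the head spins of the $k$-clusters meeting $\Lambda$.

The internal groups and $Z$ determine $\sigma_\Lambda$. The internal groups are independent of $(Z,\sigma_{\Lambda^c})$. At most $C(\ell/\ell_j)^{d-1}$ blocks of level $j$ cross the boundary. Since $\gamma>1$,
\[
I(\sigma_\Lambda;\sigma_{\Lambda^c})\le H(Z)\le C\ell^{d-1}\sum_j\ell_j2^{-j}+C\ell^{d-\gamma}\le C\ell^{d-1}.
\]

\emph{Step 4: screening.}
Fix a level $i$ and let $\ell\ge\ell_i$. Suppose that the $i$-block of $x$ lies in $\Lambda$, and let $z$ be the head of its $i$-cluster. By the independence just used, $\langle n_x|n_z,\sigma_{\Lambda^c}\rangle_K=\phi_x(n_z)$ for some function $\phi_x$ with values in $[0,1]$.

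Choose $j$ with $\ell_j=2\ell$ and flip digit $j$ of $z$. The resulting site $z'$ lies in $\hat\Lambda\setminus\Lambda$. The path from $z$ to $z'$ uses only levels above $i$, each at most twice. Hence
\[
\langle(p_x^\Lambda-\hat p_x^\Lambda)^2\rangle_K\le\langle(p_x^\Lambda-\phi_x(n_{z'}))^2\rangle_K\le2\sum_{k>i}\varepsilon_k .
\]
The excluded sites form a fraction at most $2d\ell_i/\ell$. Letting $\ell\to\infty$ and then $i\to\infty$ proves (S).

\emph{Step 5: configurational entropy.}
The head of its $j_-$-cluster predicts each spin with error probability at most $0.01$. These heads thus have $Q\ge0.24$, and Lemma~\ref{lem:info}(a) gives $s_c\le2^{-j_-}\ln2$.

Conversely, take an admissible kernel of cost $s$. Let $\mathbf h$ be the head spins of the $j_+$-clusters and $\mathbf b$ the bonds of level at most $j_+$. They are independent. Given $\mathbf b$, predicting a spin is equivalent to predicting its head $z$. Lemma~\ref{lem:info}(b) and Pinsker's inequality give
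\[
2q^2\,2^{-j_+}N\le\sum_zI(n_z;\sigma',\mathbf b)
\le\big[2^{-j_+}N\ln2-H(\mathbf h)\big]+I(\mathbf h;\sigma'|\mathbf b).
\]
The last term is at most $sN$. The bracket is the total entropy deficit of the hot groups. By concavity of entropy it is at most $N\sum_{k>j_+}2^{-k}\varepsilon_k=o(2^{-j_+})N$. Hence $s_c\ge q^22^{-j_+}$ for small $\Delta$.

\emph{Step 6: point-to-set length.}
A $j_+$-cluster is attached to other sites only through its head, by at most one bond per hot level. Call the cluster \emph{free} if, in each group containing such a bond, the other bonds already make $\Phi_G=E_G$. This event depends only on spins outside the cluster.

At level $k$, freedom requires only $E_G/B_k=o(g_k)$ broken bonds. By Step 1 and a binomial tail bound, the cluster fails to be free with probability at most $\sum_{k>j_+}(\varepsilon_k+e^{-g_k/C})=o(1)$. Flipping a free cluster leaves $U$ unchanged, so each of its spins has conditional mean $1/2$.

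It follows that $q_T(\ell)\le C\ell_{j_+}/\ell+o(1)$. For $\ell\le\ell_{j_-}/2$, flipping digit $j_-$ of $x$ gives an exterior site whose spin equals $n_x$ with probability at least $0.98$. Then $q_T(\ell)\ge0.23$. Therefore $\xi\asymp\ell_{j_\pm}\asymp s_c^{-1/\gamma}$.

\emph{Step 7: lower bound on $\tau$.}
Put $j=j_-$, and let $z$ be the head of the $(j-1)$-cluster of $x$. It is an end of a level-$j$ bond in some group $G$, so it cannot flip while $G$ stays intact.

In equilibrium, the flux out of the intact state equals the flux into it. The latter is at most twice the probability that $m_G=1$. For small $\Delta$ we have $B_j\le E_G$, so the flux is at most $2g_je^{-B_j/2}$. Allowing for broken bonds between $x$ and $z$ at both times, and for $G$ not being intact initially,
\[
\mathrm{Prob}[n_x(t)\ne n_x(0)]\le0.03+2t\,g_je^{-B_j/2}.
\]
Thus $F(t)\ge0.44>1/e$ for $t\le e^{B_j/2}/(8g_j)$. Since $\ln g_j=O(\ln(1/\Delta))$, we get $\ln\tau\ge1/(C\Delta)$.

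\emph{Step 8: upper bound on $\tau$.}
Freeze all spins outside a free $j_+$-cluster. We bound the gap of the remaining dynamics by the cut-width method \cite{BKMP}.

Order the sites by the integer whose binary digits are digits $1,\dots,j_+$, with digit $1$ the least significant. Subclusters are then intervals. The bonds of the cluster that belong to one level-$k$ group lie in one $k$-block, hence in one $(k+d)$-cluster. A cut in the order splits at most one such interval, which contains at most $2^d$ bonds of level $k$. Each such bond changes its $\Phi_G$ by at most $B_k$. So the terms straddling any cut have total oscillation at most
\[
\Omega=2^d\sum_{k\le j_+}B_k\le C/\Delta .
\]
Every flip rate is at least $e^{-\Omega}$.

Join two states $\zeta,\zeta'$ by updating sites in this order. At a given step let $\omega$ be the current state, and let $\omega^*$ agree with $\zeta$ on the sites already visited and with $\zeta'$ on the rest. For a given transition, $\omega^*$ determines $(\zeta,\zeta')$. The conditional equilibrium law $P$ satisfies $P(\zeta)P(\zeta')\le e^{2\Omega}P(\omega)P(\omega^*)$. Paths have length at most $2^{j_+}$. The canonical-path bound on the inverse gap is therefore $\tau_1=2^{j_+}e^{3\Omega}$.

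Finally we restore the frozen spins. For $f=2n_x-1$, generator $\mathcal L$ and Dirichlet form $\mathcal E$,
\[
\langle f(\lambda-\mathcal L)^{-1}f\rangle=\sup_\varphi\big[2\langle f\varphi\rangle-\lambda\langle\varphi^2\rangle-\mathcal E(\varphi)\big].
\]
Freezing the exterior of the cluster of $x$ lowers $\mathcal E$, and so raises this quantity. By reversibility, $F$ is positive and decreasing. Hence
\[
(1-e^{-1})F(1/\lambda)\le\lambda\int_0^\infty e^{-\lambda t}F(t)\,dt\le o(1)+\lambda\tau_1 ,
\]
where $o(1)$ is the probability that the cluster is not free. With $\lambda=1/(10\tau_1)$ we find $F(1/\lambda)<1/e$ for small $\Delta$. Thus $\ln\tau\le\ln(10\tau_1)\le C/\Delta$.
\end{proof}

\section{Summary and conclusion}\label{sec:end}

Among short-ranged systems with normal temperature fluctuations, the AG relation and the VFT law can hold together in every $d\ge3$, and they cannot in $d=2$. A cavity stays frozen up to sizes much larger than $(T-T_K)^{-2/d}$, while its boundary specifies only a surface amount of information. In 2D this leaves too little entropy for a linear Kauzmann law. The argument does not depend on the dynamics, on Mermin-Wagner modes, or on whether the potential has an attractive part.

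The result constrains the fits of Ref.~\cite{NS}, to the extent that their inherent-structure entropy tracks the entropies used here. Their form $TS_c\propto(T/T_K-1)^{1/\alpha_1}$ can persist down to a positive $T_K$ only if $\alpha_1<1$. The harmonic values $1.10$ and $1.05$ violate this. Three of the four anharmonic values ($0.68$, $0.67$ and $0.60$) satisfy it, and the fourth ($2.14$) does not. Likewise, neither an exact $\alpha=1$ for 2DMKA nor $\alpha\approx1.8$--$2$ for 2DR10 can continue to a VFT divergence.

Three limits should be kept in mind. First, (R) is a hypothesis, and we have not proved it for these mixtures. Without it, our result says that a finite-range 2D system obeying Eqn.~\ref{eq:laws} must violate (R), which is a purely static anomaly. Second, the theorems concern the approach to a positive $T_K$. They do not restrict fits over a finite temperature range, or the AG relation when $\tau$ diverges only at $T=0$. Third, the solvable model is short-ranged in the sense of (A) and (S), but it has inhomogeneous many-body couplings of unbounded range and strength. We have not shown that a 3D liquid with pair forces realizes the AG scenario.

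\end{document}
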